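# The number of maximal antichains in the Boolean lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of maximal antichains in the Boolean lattice $B_n$ up to a factor $1+o(1)$. It is $n$ times the Dedekind number $\psi(n-1)$ times an explicit factor $\exp(\Theta(n^{3/2}))$. Previously only the logarithm was known asymptotically. We also describe the typical maximal antichain, and we find the asymptotic number of maximal independent sets in layers $k$ and $k+1$ of $B_n$ whenever $k/n$ is bounded away from $0$ and $1$.

## 1. Introduction

Let $B_n$ be the poset of subsets of $[n]$, and let $B_n[a,b]$ consist of the sets $x$ with $a\le |x|\le b$. Write $\operatorname{ma}(P)$ for the number of maximal antichains of a poset $P$, and $\psi(n)$ for the number of all antichains of $B_n$.

### Previous results

For Dedekind's problem of estimating $\psi(n)$, Kleitman found the asymptotics of the logarithm. Korshunov [14] then found the asymptotics of $\psi(n)$ itself; see also [10, 16]. For maximal antichains only the first of these two steps has been taken. Answering questions of Duffus, Frankl and Rödl [6], Ilinca and Kahn [9] proved
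$$\log_2\operatorname{ma}(B_n)\sim\binom{n-1}{\lfloor n/2\rfloor},\qquad \log_2\operatorname{ma}(B_n[k,k+1])\sim\binom{n-1}{k}.$$
They asked for the actual asymptotics of these two quantities, and of the number of maximal independent sets in the hypercube. In each case they conjectured that the natural lower bound is correct [9, Conjecture 5.1]. For two layers this bound is $n2^{\binom{n-1}{k}}$.

Kahn and Park [12] proved the hypercube conjecture. Balogh, Treglown and Wagner [3] showed that, for $|k-n/2|\le\sqrt n$, the two-layer prediction is too small by a factor of at least $\exp(cn^{3/2})$. This also rules out the prediction for $B_n$. Balogh, Chen and Garcia [1] found the asymptotics for the two middle layers when $n$ is odd. To my knowledge, the problem has remained open for $B_n$ itself and for two layers in general position (see [2, §8]).

### New results

**Theorem 1.** As $n\to\infty$,
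$$\operatorname{ma}(B_n)=(1+o(1))\;n\,\psi(n-1)\,\exp\left(\frac{\lfloor (n-1)^2/4\rfloor}{2^n}\binom{n-1}{\lfloor n/2\rfloor}\right).$$

Korshunov's formula (see [10, Theorem 1.1]) makes this explicit. For example, for $n=2k+1$,
$$\operatorname{ma}(B_n)\sim n\,2^{\binom{2k}{k}}\exp\left[\binom{2k}{k+1}\left(\frac1{2^{k}}+\frac{k^2-k-4}{8\cdot4^{k}}\right)+\binom{2k}{k}\frac{k^2}{2\cdot 4^{k}}\right].$$
For either parity of $n$, the true value exceeds the Ilinca–Kahn prediction by a factor $\exp(\Theta(2^{n/2}/\sqrt n))$.

**Theorem 2.** Fix $\varepsilon>0$. Uniformly for $\varepsilon n\le k\le(1-\varepsilon)n$,
$$\operatorname{ma}(B_n[k,k+1])=(1+o(1))\;n\,2^{\binom{n-1}{k}}\exp\left(\frac{k(n-1-k)}{2^n}\binom{n-1}{k}\right).$$

The case $n=2k+1$ is the main result of [1]. By Stirling's formula, the two-layer conjecture of Ilinca and Kahn holds in this range exactly when $2(k-n/2)^2/n-\frac32\ln n\to\infty$. We do not treat $\min(k,n-k)=o(n)$.

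Both theorems are cases of one statement, whose notation we keep throughout. Let
$$0\le a<b\le n,\qquad P=B_n[a,b],\qquad m=n-1,\qquad N=\max_{a\le j<b}\binom mj .$$
Call a level $k\in[a,b-1]$ *optimal* if $\binom mk=N$. There is either one optimal level or two, and in the latter case they are $(m\pm1)/2$. For optimal $k$ put
$$\lambda=k(m-k)N/2^n .$$
Let $\Psi$ be the set of monotone functions $h:B_m\to\{0,1\}$ with $h(z)=0$ for $|z|<a$ and $h(z)=1$ for $|z|\ge b$. Then $|\Psi|\ge 2^N$. In Theorem 1 we have $|\Psi|=\psi(m)$, and in Theorem 2 we have $|\Psi|=2^N$.

**Theorem 3.** Fix $\varepsilon\in(0,1/2)$, and suppose that the optimal levels satisfy $\varepsilon m\le k\le(1-\varepsilon)m$. Then
$$\operatorname{ma}(P)=(1+o(1))\,n\,|\Psi|\,e^{\lambda}.$$

The three factors reflect the typical structure. One chooses a coordinate, chooses a monotone function of the other coordinates, and makes a Poisson($\lambda$) number of local modifications of the kind discovered in [3]. Corollary 11 states this precisely.

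### Method

Following Kahn and Park [11, 12], we attach an induced matching, of size $N-t$ say, to each maximal antichain. There are three new steps.

1. A random-chain argument shows that such a matching has small edge boundary and is near a canonical one, however many layers it uses (Lemma 5).
2. This yields containers at a cost of only $o(t)$ bits, and hence a saving of $2^{-ct}$ (Proposition 7). The same estimate is used globally and for individual defects.
3. We compare maximal antichains directly with monotone functions, so no estimate of $|\Psi|$ is needed.

The container argument uses ideas of Kleitman–Winston [13] and Sapozhenko [16]. The use of convex sets comes from [9].

We use three standard facts.

* **Johnson graph.** The Johnson graph on the $j$-subsets of $[m]$ joins two sets whose symmetric difference has size $2$. For $0<j<m$ its Laplacian has spectral gap $m$ [5]. Hence at least $mp(1-p)\binom mj$ graph edges leave any vertex set of density $p$.
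* **Kruskal–Katona, in Lovász's form** [15]. If $u\ge \ell\ge k$ with $u$ real, then any $\binom u\ell$ sets of size $\ell$ contain at least $\binom uk$ distinct $k$-sets.
* **Connected sets.** In a graph of maximum degree $\Delta\ge1$, a given vertex lies in at most $(e\Delta)^s$ connected sets of size $s$.

## 2. Notation and random chains

We assume the hypothesis of Theorem 3 and take $n$ large. Implicit constants, and positive constants denoted $c$, depend only on $\varepsilon$. An expression $o(t)$ means $t$ times a quantity that tends to $0$ uniformly as $n\to\infty$. We write $x+i$ for $x\cup\{i\}$.

Two sets are *neighbours* if they are distinct and comparable. Degrees refer to this relation. A family $Z$ is *convex* if $x\subseteq y\subseteq z$ and $x,z\in Z$ imply $y\in Z$. Convexity is preserved by deleting a minimal or maximal element. It is also preserved by deleting any element together with all its neighbours. A set $z$ is *central* if $\varepsilon n/2\le|z|\le(1-\varepsilon/2)n$.

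An *edge* is a pair $\{x,x+i\}\subseteq P$ with $i\notin x$. Its *direction* is $i$ and its *level* is $|x|$. An *induced matching* is a set $M$ of disjoint edges such that elements of different edges are incomparable. We write $V(M)$ for its union. The edges of direction $i$ and level $j$ form an induced matching $M_{i,j}$, which is called *canonical* if $j$ is optimal.

The word *adjacent* always refers to a Johnson graph. Two edges $\{x,x+i\}$ and $\{x',x'+i\}$ of the same direction and level are adjacent if $x$ and $x'$ are. For a set $M$ of edges, let $\partial M$ be the number of adjacent pairs $(e,e')$ with $e\in M$ and $e'\notin M$.

Let $\mathcal C$ be a uniformly random maximal chain of $B_n$.

**Lemma 4.**

(i) An edge of level $j$ meets $\mathcal C$ with probability $1/\binom mj\ge1/N$.

(ii) If $z,z'$ are central neighbours, then $\Pr(z'\in\mathcal C\mid z\in\mathcal C)=O(1/n)$. This probability is $O(1/n^2)$ if their sizes differ by at least $2$.

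(iii) There are a layer $\Lambda$ of $P$ and $\beta\in[\varepsilon,1/2]$ with the following property. Set $\omega=\beta$ on $\Lambda$ and $\omega=1-\beta$ on $P\setminus\Lambda$, and extend $\omega$ additively to subsets of $P$. Then every $z\in P$ and every edge $e$ satisfy
$$\Pr(z\in\mathcal C)\ge\omega(z)/N,\qquad \Pr(\mathcal C\text{ meets }e)\ge\omega(e)/N .$$

*Proof.* (i) Generate $\mathcal C$ from a random ordering of $[n]$. It meets $\{x,x+i\}$ exactly when $x$ is an initial segment of the ordering with $i$ deleted.

(ii) For $z'\subset z$ the probability is $1/\binom{|z|}{|z'|}$. The other case is symmetric.

(iii) If all layers of $P$ have size at most $2N$, take $\beta=1/2$. Otherwise, since $\binom nj=\binom m{j-1}+\binom mj$, a layer of size greater than $2N$ is an end layer of $P$. By symmetry assume that it is the top layer, and call it $\Lambda$. Then $\binom mb>\binom m{b-1}$, so $b<n/2$ and $k=b-1$.

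Take $\beta=b/n$, so that $|\Lambda|=N/\beta$. The other layers have size at most $\binom nk=Nn/(n-k)\le N/(1-\beta)$. An edge meeting $\Lambda$ has $\omega(e)=1$. Any other edge has $\omega(e)=2(1-\beta)$ and level at most $k-1$, and
$$\binom m{k-1}=\frac{Nk}{n-k}\le \frac N{2(1-\beta)}.\qquad\square$$

## 3. Two lemmas on induced matchings

A chain meets at most one edge of an induced matching $M$, so $|M|\le N$. This is the bound of Bollobás [4] and Griggs–Stahl–Trotter [7]. We need a stability version.

**Lemma 5.** Let $M$ be an induced matching with $|M|=N-t$.

(a) $\partial M\le2n^2t$.

(b) If $M^*$ is canonical and $|M\cap M^*|\ge N/2$, then $|M^*\setminus M|\le4nt$.

(c) Some canonical $M^*$ satisfies $|M^*\setminus M|\le10nt$.

*Proof.* By Lemma 4(i), $\mathcal C$ misses $V(M)$ with probability at most $t/N$.

Consider adjacent edges $e=\{x,x+i\}\in M$ and $e'=\{x',x'+i\}\notin M$, where $x'=x-u+v$. Since $M$ is induced, some end $z'$ of $e'$ is not in $V(M)$. Let $z$ be the end of $e$ of the same size. Assign to $(e,e')$ the triple
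$$z\cap z'\ \subset\ z'\ \subset\ z\cup z' .$$
These triples have three properties.

*Every maximal chain through an assigned triple misses $V(M)$.* Each element of such a chain other than $z'$ is a neighbour of $z$. It can therefore lie in $V(M)$ only if it is the other end of $e$. But it omits $u$ or contains $v$, whereas both ends of $e$ contain $u$ and omit $v$.

*The triple determines $(e,e')$.* It determines $z$, the other middle element of the interval. Then $z$ determines $e\in M$, and $z'$ together with the direction of $e$ determines $e'$.

*A maximal chain contains at most two assigned triples.* Otherwise it contains two with $|z_2'|\ge|z_1'|+2$. Then
$$z_1\subset z_1\cup z_1'\subseteq z_2\cap z_2'\subset z_2.$$
So $V(M)$ contains neighbours whose sizes differ by at least $2$, which is impossible.

If $e$ has level $j$, then $\ell=|z|\in\{j,j+1\}$, and $\mathcal C$ contains the triple with probability
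$$\frac1{\binom n\ell\ell(n-\ell)}\ge\frac1{nm\binom mj}.$$
It follows that
$$\sum_{i,j}\frac{\partial(M\cap M_{i,j})}{nm\binom mj}\le\frac{2t}N .$$
This gives (a). Put $p_{i,j}=|M\cap M_{i,j}|/\binom mj$. The spectral gap of the Johnson graph gives
$$\sum_{i,j}p_{i,j}(1-p_{i,j})\le 2nt/N, \tag{1}$$
and (b) follows.

For (c) we may assume $t<N/(10n)$. We have $1/2\le|M|/N\le\sum p_{i,j}\le1$. By (1), the largest $p_{i,j}$ is at least $1-4nt/N>1/2$. It remains to show that its level $j$ is optimal. If it were not, then $\binom mj\le(1-1/n)N$, as one sees from the ratios of consecutive binomial coefficients. This would give $|M|\le N-N/(2n)$, a contradiction. $\square$

Let $I$ be a maximal antichain of $Z\subseteq P$. An induced matching $M$ with $V(M)\subseteq Z$ is *free* for $I$ if no element of $I\setminus V(M)$ has a neighbour in $V(M)$. In that case each element of $I$ has at most one neighbour in $V(M)$. Let $\mu_Z(I)$ be the largest size of a free matching.

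The next lemma is a version, for convex sets, of Kahn and Park's stability theorem [11] for the Hujter–Tuza bound [8].

**Lemma 6.** Let $\theta=7/5$ and $\rho=2/\theta^2=50/49$. If $Z\subseteq P$ is convex, then at most $\theta^{|Z|}\rho^{\mu}$ maximal antichains $I$ of $Z$ have $\mu_Z(I)\le\mu$.

*Proof.* Let $\Phi(Z)=\sum_I\rho^{-\mu_Z(I)}$, summed over the maximal antichains of $Z$. We prove $\Phi(Z)\le\theta^{|Z|}$ by induction. The function $\Phi$ is multiplicative over the components of the comparability graph, and these are convex. So assume that $Z$ is connected. If $|Z|\le1$ then $\Phi(Z)=1$. If $|Z|=2$ then $Z$ is an edge and $\Phi(Z)=2/\rho=\theta^2$.

Let $Z_v$ be $Z$ with $v$ and its neighbours deleted. The antichains containing $v$ contribute at most $\Phi(Z_v)$, and those avoiding $v$ contribute at most $\Phi(Z-v)$. If a minimal or maximal element has degree at least $3$, we are done, because $\theta^{-1}+\theta^{-4}<1$.

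Otherwise $Z$ has no three-element chain, since by convexity such a chain would give a minimal element of degree at least $3$. Thus every element is minimal or maximal, and $Z$ is a path or a cycle of length at least $4$.

In a path with at least three vertices, $I$ contains a given endpoint or its neighbour. Hence $\Phi(Z)\le(\theta^{-2}+\theta^{-3})\theta^{|Z|}<\theta^{|Z|}$. For a cycle, apply this estimate to the path $Z-v$ to get $\Phi(Z)\le(2\theta^{-3}+\theta^{-4})\theta^{|Z|}<\theta^{|Z|}$. $\square$

## 4. The main estimate

Fix a canonical matching $M^*$. By symmetry take $M^*=M_{n,k}$. Let $L$ be level $k$ of $B_m$, let $\pi(y)=y\setminus\{n\}$, and put $\widehat L=V(M^*)=\pi^{-1}(L)$. The *edge over* $x\in L$ is $\{x,x+n\}$. For $y\in B_n$ and $H\subseteq L$ define
$$G(y)=\{x\in L:\ x\subseteq\pi(y)\text{ or }x\supseteq\pi(y)\},$$
$$Y(H)=\{y\in P:G(y)\subseteq H\},\qquad R(H)=Y(H)\cup\widehat L .$$
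We record four facts.

**(F1)** If $\pi(y)$ and $\pi(y')$ are comparable or equal, then $G(y)\cap G(y')\ne\emptyset$, because a maximal chain of $B_m$ through both meets $L$. A set $y\notin\widehat L$ has a neighbour in the edge over $x$ exactly when $x\in G(y)$.

**(F2)** If $y\notin\widehat L$, then $G(y)$ is connected in the Johnson graph on $L$. Each of its members is adjacent to at least $\min(k,m-k)\ge\varepsilon m$ others.

**(F3)** $R(H)$ is convex, since $G(y)$ grows as $\pi(y)$ moves away from $L$ along a chain. The set $R(H)\setminus Y(H)$ consists of the edges over $L\setminus H$. Each of these edges is a component of the comparability graph of $R(H)$.

**(F4)** $|Y(H)|=O(n|H|)$, and $Y(H)$ has at most $2^{-cn}|H|$ non-central elements. Indeed, if $\mathcal C$ meets $Y(H)$, then it meets an edge over $H$, which has probability $|H|/N$. So level $j$ of $P$ contains at most $\binom nj|H|/N$ elements of $Y(H)$. Here $\binom nj\le N/\varepsilon$ by Lemma 4(iii), and $\binom nj/N$ is exponentially small for non-central $j$.

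**Proposition 7.** Let $H\subseteq L$, and let $t\ge1$ be an integer with $|H|\le n^{12}t$. At most $2^{N-ct}$ maximal antichains of $R(H)$ have a largest free matching $M$ satisfying
$$|M|=N-t,\qquad|M^*\setminus M|\le10nt .$$

*Proof.* Write $R=R(H)$, $Y=Y(H)$, $s=t\ln n$ and $d=\sqrt n$. By (F4), $|Y|=O(n^{13}t)$, and $R$ has at most $t/n$ non-central elements.

Fix such an antichain $I$ and matching $M$. Since $M$ is largest, it contains all edges over $L\setminus H$. We construct a short record $(T,F_1,F_2,F_3)$ for $I$, and then bound the number of antichains with a given record.

**Step 1: approximating $V(M)$.** Let $S=M\triangle M^*$. Its edges lie in $Y$, and $|S|\le20nt$. No edge of $M^*$ is adjacent to an edge outside $M^*$, so $\partial S=\partial M\le2n^2t$.

At most $t$ edges of $S$ have a non-central end. Each of the others is adjacent to at least $2\kappa n^2$ edges, for some $\kappa=\kappa(\varepsilon)>0$. Hence all but $O(t)$ members of $S$ are adjacent to at least $\kappa n^2$ members of $S$.

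Form $T\subseteq S$ by keeping each edge independently with probability $p=\ln n/(\kappa n^2)$. Let $A$ be the set of edges adjacent to a member of $T$. Then
$$\mathbb E|T|=O(s/n),\qquad\mathbb E|A\setminus S|\le p\,\partial S=O(s),\qquad \mathbb E|S\setminus A|\le O(t)+|S|/n=O(t).$$
By Markov's inequality we can fix $T$ with $|T|=O(s/n)$ and $|A\triangle S|=O(s)$. Let $U$ be the set of central elements of $R$ that lie in an edge of $M^*\triangle A$. It is determined by $T$, and
$$|U\triangle V(M)|=O(s). \tag{2}$$

**Step 2: a first container.** While some $x\in I$ has more than $d$ neighbours in $U$, put $x$ in $F_1$ and delete these neighbours from $U$. At most one of them lies in $V(M)$. Therefore $|F_1|=O(s/d)$, and (2) still holds for the final $U$, which is determined by $T$ and $F_1$.

Let $Z_0$ consist of those $z\in R$ with at most $d$ elements of $U$ strictly below $z$ and at most $d$ strictly above $z$. This set is convex and contains $I$. Let $F_2$ be the set of non-central elements of $I$, so that $|F_2|\le t/n$. Let $Z_1$ be the set of central elements of $Z_0$ with no neighbour in $F_2$. Then $Z_1$ is convex, and $I\cap Z_1=I\setminus F_2$ is a maximal antichain of $Z_1$.

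*Claim. Every $Z\subseteq Z_1$ satisfies $|Z\setminus V(M)|=O(ns)$. If $Z$ has maximum degree at most $2n^{3/2}$, then $|Z\setminus V(M)|=O(s)$.*

By (2), $U$ contains $N-O(s)$ edges of $M$. So $q:=\Pr(\mathcal C\cap U=\emptyset)=O(s/N)$. Put $W=Z\setminus U$ and $\ell=\mathbb E|\mathcal C\cap W|$. By Lemma 4(iii), $\ell\ge\varepsilon|W|/N$. Each element of $W$ has at most $2d$ neighbours in $U$, so Lemma 4(ii) gives
$$\mathbb E\big[\,|\mathcal C\cap W|\cdot\mathbf 1_{\mathcal C\cap U=\emptyset}\big]\ge(1-O(d/n))\ell\ge\ell/2 . \tag{3}$$
The left side is at most $(n+1)q$. Thus $|W|=O(ns)$, and the first assertion follows from (2).

For the second assertion, $|\mathcal C\cap W|$ is at most $2$ plus the number of pairs in $\mathcal C\cap W$ whose sizes differ by at least $2$. By Lemma 4(ii), the expected number of such pairs is $O(\ell n^{3/2}/n^2)=o(\ell)$. So (3) gives $\ell/2\le2q+o(\ell)$, and $|W|=O(s)$. This proves the claim.

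**Step 3: reducing degrees.** Start with $Z=Z_1$. As long as some minimal or maximal element of $Z$ has degree greater than $d$ in $Z$, choose such an element $v$ of largest degree, breaking ties by a fixed order.

* If $v\notin I$, delete $v$ from $Z$.
* If $v\in I$, put $v$ in $F_3$, and delete $v$ and its neighbours from $Z$.

The run is determined by $Z_1$ and $F_3$.

The number of neighbours above an element of $Z$ is maximized at a minimal element, and the number below at a maximal element. So the maximum degree of $Z$ is at most twice the largest degree of a minimal or maximal element.

Recording an element of degree $\delta$ deletes at least $\delta-1$ elements of $Z\setminus V(M)$. By the claim, $O(ns/n^{3/2})$ elements are recorded before the chosen degree first falls to $n^{3/2}$ or less. At that time $|Z\setminus V(M)|=O(s)$, so $O(s/d)$ elements are recorded from then on. Thus $|F_3|=O(s/\sqrt n)$.

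From now on $Z$ is the final set. It is convex, has maximum degree at most $2d$, and satisfies $|Z\setminus V(M)|=O(s)$. The set $I\cap Z$ is a maximal antichain of $Z$, and $I\setminus Z=F_2\cup F_3$ has no neighbours in $Z$. A matching in $Z$ that is free for $I\cap Z$ is therefore free for $I$, so
$$\mu_Z(I\cap Z)\le N-t. \tag{4}$$

Elements of $R\setminus Y$ are central and have degree $1$ in $R$, so $F_1,F_2,F_3\subseteq Y$. Each part of the record is thus a subset of size $O(s/\sqrt n)$ of a fixed set of size at most $n^{O(1)}t$. The number of records is at most
$$\exp\big(O(t\ln^2n/\sqrt n)\big)=2^{o(t)} .$$
A record determines both $Z$ and $I\setminus Z$.

**Step 4: counting inside $Z$.** Let $\Lambda,\beta,\omega$ be as in Lemma 4(iii). Since $\Lambda$ is an antichain, a maximal antichain of $Z$ is determined by its part outside $\Lambda$. So if $|Z\setminus\Lambda|\le N-\varepsilon t/100$, there are at most $2^{N-\varepsilon t/100}$ choices for $I\cap Z$.

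Suppose instead that $|Z\setminus\Lambda|>N-\varepsilon t/100$. We show that
$$|Z|\le2N+t/100+o(t). \tag{5}$$
We may assume $|Z|\ge2N\ge|V(M)|$. Then $|V(M)\setminus Z|\le|Z\setminus V(M)|=O(s)$. Let $M_Z$ be the set of edges of $M$ contained in $Z$, and put $Z'=Z\setminus V(M_Z)$. It follows that $|Z'|=O(s)$.

The events "$\mathcal C$ meets $e$" for $e\in M_Z$ and "$\mathcal C\cap Z=\{z\}$" for $z\in Z'$ are pairwise disjoint. Lemma 4 gives
$$N\ge\omega(V(M_Z))+(1-O(d/n))\,\omega(Z')\ge\omega(Z)-o(t).$$
Since $\omega(Z)=\beta|Z|+(1-2\beta)|Z\setminus\Lambda|$, we obtain $\beta|Z|\le2\beta N+\varepsilon t/100+o(t)$. As $\beta\ge\varepsilon$, this proves (5).

By (4), (5) and Lemma 6, the number of choices for $I\cap Z$ is at most
$$\theta^{2N+t/100+o(t)}\rho^{N-t}=2^N\theta^{t/100+o(t)}\rho^{-t}\le2^{N-t/50}.$$
In both cases, multiplying by the $2^{o(t)}$ records completes the proof. $\square$

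## 5. Almost every maximal antichain has a direction

For a maximal antichain $I$ of $P$, put
$$G(I)=\bigcup_{y\in I\setminus\widehat L}G(y).$$
By (F1), no edge over $G(I)$ belongs to a free matching. An edge over $L\setminus G(I)$ has no neighbours in $I$ outside itself, so it contains exactly one element of $I$.

Say that $I$ is *close* to $M^*$ if $|G(I)|\le N/n^{10}$, and *very close* if $|G(I)|\le N/(2n^{10})$. The same definitions apply to every canonical matching. Since $I\setminus\widehat L\subseteq Y(G(I))$, fact (F4) shows that a close $I$ satisfies
$$|I\setminus V(M^*)|=O(N/n^9),\qquad |I|\ge N-N/n^{10}. \tag{6}$$

**Lemma 8.** (a) All but $o(2^N)$ maximal antichains of $P$ are very close to some canonical matching.

(b) At most $2^{o(N)}$ are close to two different canonical matchings.

*Proof.* (a) Let $M$ be a largest free matching for $I$, of size $N-t$, and take $M^*$ from Lemma 5(c). If $t<N/n^{12}$, then $|G(I)|\le10nt$, so $I$ is very close to $M^*$. By Proposition 7 with $H=L$, the number of remaining antichains is at most $2n\sum_{t\ge N/n^{12}}2^{N-ct}=o(2^N)$.

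(b) Suppose that $I$ is close to both $M^*$ and $M^{**}$, and put $A=V(M^*)\cap V(M^{**})$. The two matchings are induced and share no edge, so $A$ contains at most one end of each edge of $M^*$. Hence $|A|\le N$, and (6) gives $|I\triangle A|=O(N/n^9)$. There are $2^{O(N/n^8)}$ such sets $I$. $\square$

## 6. Defects

Let $I$ be close to $M^*=M_{n,k}$. Distances in $L$ are taken in the Johnson graph, which is regular of degree $D=k(m-k)=\Theta(n^2)$.

Join two points of $G(I)$ if their distance is at most $8$, and call the resulting components *clusters*. By (F2), each $G(y)$ with $y\in I\setminus\widehat L$ lies in a single cluster. To each cluster $C$ assign a set $H\supseteq C$ as follows.

* If $|C|<n^3$, call $C$ *small* and put $H=C$.
* Otherwise call $C$ *large*. Choose, by a fixed rule, a maximal set $Q\subseteq C$ with pairwise distances at least $5$. Let $H$ be the set of points of $L$ within distance $4$ of $Q$.

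The sets $H$ of different clusters are disjoint. The *defect* of $C$ is the pair $(H,J)$, where $J=I\cap Y(H)$. Its *weight* is $2^{-|H|}$. Since $H$ meets no other cluster,
$$y\in I\ \text{ and }\ G(y)\cap H\ne\emptyset\quad\Longrightarrow\quad y\in J. \tag{7}$$
Also, $C$ is the union of the sets $G(y)$ over $y\in J\setminus\widehat L$.

Call the defect *exceptional* if $J$ contains elements $y$ and $w+n$ with $w\subset y\subseteq[m]$ and $|y\setminus w|\ge2$.

The basic example comes from a *square*, meaning a pair $w\subset y\subseteq[m]$ with $|w|=k-1$ and $|y|=k+1$. Its *support* $G(w)\cup G(y)$ has $(m-k+1)+(k+1)-2=m$ elements. The intersection $G(w)\cap G(y)$ is an adjacent pair in $L$, and this gives a bijection between squares and adjacent pairs. So there are $ND/2$ squares, and
$$\lambda=(ND/2)\,2^{-m}. \tag{8}$$

**Lemma 9.** The total weight of all distinct exceptional defects that occur in antichains close to $M^*$ is at most $\lambda+o(1)$.

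*Proof.* **Large clusters.** We show that their defects have total weight $o(1)$, whether exceptional or not. Let $(H,J)$ be such a defect, with cluster $C$. Then $|H|\le n^8|C|\le N/2$.

By (F1) and (7), $J$ is a maximal antichain of $Y(H)$. Adding one end of each edge over $L\setminus H$ gives $2^{N-|H|}$ maximal antichains of $R(H)$. By (F3) they have a common largest free matching $M$, which contains all those edges. Write $|M|=N-t$, and let $C'$ be the set of $x\in L$ whose edge is not in $M$. Then $C\subseteq C'$.

By Lemma 5(a,b), $|C'|\le4nt$, and at most $2n^2t$ adjacent pairs join $C'$ to $L\setminus C'$. In particular $t\ge n^2/4$ and $|H|\le4n^9t$. Proposition 7 now shows that, for fixed $H$ and $t$,
$$\sum_J2^{N-|H|}\le2^{N-ct}. \tag{9}$$

Next we count the possible $H$ for a given $t$. By (F2), each $x\in Q$ is adjacent to at least $\varepsilon m$ points of $C$. If one of these is adjacent to at least $D/2$ points of $C'$, then the ball of radius $2$ about $x$ contains at least $D/2$ points of $C'$. Otherwise that ball contains at least $\varepsilon mD/2$ adjacent pairs joining $C'$ to its complement. The balls are disjoint, so
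$$|Q|\le\frac{4nt}{D/2}+\frac{2n^2t}{\varepsilon mD/2}=O(t/n).$$
The set $Q$ is connected when points at distance at most $16$ are joined. There are therefore at most $Nn^{O(t/n)}$ choices for $Q$, which is $2^{o(t)}$ because $t\ge n^2/4$. Since $Q$ determines $H$, (9) bounds the total weight by $\sum_{t\ge n^2/4}2^{o(t)-ct}=o(1)$.

**Small clusters.** Put $g=|C|<n^3$ and $\gamma=J\setminus\widehat L$. The set $\gamma$ determines the defect. Indeed, it determines $H=C$. Each edge over $C$ has an end with a neighbour in $\gamma$, and the other end belongs to $I$ exactly when it has no neighbour in $\gamma$.

If $y\in\gamma$ and $|\pi(y)|=k\pm j$, then $|G(y)|$ equals $\binom{k+j}{j}$ or $\binom{m-k+j}{j}$ respectively. Hence $j\le3$.

The map $\pi$ is injective on antichains. Suppose that $\pi(\gamma)$ has $\binom u{k+j}\ge1$ members of size $k+j$, where $u\ge k+j$. Kruskal–Katona gives $\binom uk\le g<n^3$. So $u<k+4$, and $\binom u{k+j}\le(4/k)^jg$. Taking complements handles the lower levels. Thus $|\gamma|=O(g/n)$.

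The set $\gamma$ is connected when sets at Hamming distance at most $23$ are joined. So there are at most $2^nn^{O(g/n)}=2^{n+o(g)}$ small defects with a given $g$. Those with $g\ge(1+\varepsilon)m-3$ therefore have total weight at most
$$\sum_{g\ge(1+\varepsilon)m-3}2^{n+o(g)-g}=o(1).$$

Finally, consider an exceptional defect with $g<(1+\varepsilon)m-3$. All members of $\pi(\gamma)$ have size $k\pm1$, since otherwise $g\ge cn^2$. So $\gamma$ contains $y$ and $w+n$ for some square $(w,y)$. A third member $y'$ would have $|G(y')|\ge\varepsilon m+1$, and $G(y')$ would share at most two points with each of $G(w)$ and $G(y)$. This would give $g\ge(1+\varepsilon)m-3$. Hence $\gamma=\{y,w+n\}$. By (8), these defects have total weight at most $\lambda$. $\square$

## 7. Comparison with monotone functions

Consider monotone functions $f:B_m\to\{0,\frac12,1\}$. Call $z$ a *zero*, a *hole* or a *one* according as $f(z)=0$, $\frac12$ or $1$. Say that $f$ is *admissible* if

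* $f(z)=0$ for $|z|<a$ and $f(z)=1$ for $|z|\ge b$, and
* every hole lies above a maximal zero and below a minimal one.

The admissible functions without holes are exactly the members of $\Psi$. Put
$$I(f)=\{y:\ y\text{ is a minimal one}\}\cup\{w+n:\ w\text{ is a maximal zero}\}.$$

**Lemma 10.** The map $f\mapsto I(f)$ is a bijection from admissible functions to maximal antichains of $P$. Its inverse sends $I$ to the function
$$f_I(z)=\begin{cases}1&\text{if $z$ contains an element of $I$},\\0&\text{if $z+n$ is contained in an element of $I$},\\ \tfrac12&\text{otherwise.}\end{cases}$$

*Proof.* Let $f$ be admissible. Monotonicity makes $I(f)$ an antichain, and the first condition places it in $P$. If $z$ is a zero or a one, then both $z$ and $z+n$ are equal or comparable to an element of $I(f)$. The second condition gives the same conclusion for holes. So $I(f)$ is maximal, and clearly $f_{I(f)}=f$.

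Conversely, let $I$ be a maximal antichain of $P$. It is also maximal in $B_n$, because every $b$-set contains an element of $I$ and every $a$-set is contained in one. The function $f_I$ is well defined and monotone, and $I(f_I)=I$.

If $z$ is a hole, maximality forces $z$ to lie strictly below an element of $I$ that avoids $n$. It also forces $z+n$ to lie strictly above an element of $I$ that contains $n$. This is the second condition.

It follows that whenever $f_I(z)\ne1$, the set $z$ lies strictly below an element of $I$, so $|z|<b$. Dually, $f_I(z)\neq0$ implies $|z|\ge a$. This is the first condition. $\square$

### The upper bound in Theorem 3

Let $\Psi_k$ be the set of $h\in\Psi$ with at most $N/n^2$ zeros above level $k$ and at most $N/n^2$ ones below level $k$.

Fix a family $\mathcal D$ of exceptional defects $(H,J)$ whose sets $H$ are disjoint, and let $K$ be the union of these sets. Let $I$ be close to $M_{n,k}$, and suppose that its exceptional defects are exactly those of $\mathcal D$.

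*Every hole $z$ of $f_I$ satisfies $G(z)\cap K\ne\emptyset$.* To see this, take $w\subset z\subset y$ with $y,w+n\in I$. A maximal chain of $B_m$ through these three sets meets $L$ at some $x\in G(w)\cap G(z)\cap G(y)$. At least one of $w,y$ is not in $L$, so $x$ lies in a cluster. By (7), the defect of this cluster contains $y$ and $w+n$. It is therefore exceptional, and $x\in K$.

For each $\varphi:K\to\{0,1\}$, we can thus define a Boolean function on $B_m$ by
$$h(z)=\begin{cases}f_I(z)&\text{if }G(z)\cap K=\emptyset,\\ 1&\text{if }G(z)\cap K\ne\emptyset\text{ and }|z|>k,\\ \varphi(z)&\text{if }z\in K,\\ 0&\text{if }G(z)\cap K\ne\emptyset\text{ and }|z|<k.\end{cases}$$
Everything strictly above a set in the second or third case falls in the second case. Everything strictly below a set in the third or fourth case falls in the fourth. So $h$ is monotone, and $h\in\Psi$ because $a\le k<b$.

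A zero $z$ of $h$ above level $k$ is a zero of $f_I$, and so $z+n\in Y(G(I))$. Dually, a one of $h$ below level $k$ lies in $Y(G(I))$. By (F4), $h\in\Psi_k$.

*For fixed $\mathcal D$, the map $(I,\varphi)\mapsto h$ is injective.* Clearly $h$ determines $\varphi$. By (7), $\mathcal D$ determines the elements $y\in I$ for which $G(y)$ meets $K$. It remains to consider $z\in B_m$ with $G(z)\cap K=\emptyset$. We claim that $f_I$ and $h$ have the same zeros $z'\supseteq z$.

This is clear if $G(z')$ misses $K$. Otherwise $|z'|>k$, since $|z'|\le k$ would give $G(z')\subseteq G(z)$. So $h(z')=1$. If $f_I(z')=0$, then $z'\subseteq\pi(y)$ for some $y\in I$. The set $G(y)\supseteq G(z')$ meets $K$, so $G(y)\subseteq K$ by (7). But $G(y)$ meets $G(z)$ by (F1), a contradiction. This proves the claim.

Hence $z+n\in I$ exactly when $z$ is a maximal zero of $h$. Dually, $z\in I$ exactly when $z$ is a minimal one of $h$. This proves injectivity.

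So at most $|\Psi_k|2^{-|K|}$ antichains correspond to $\mathcal D$. Summing over $\mathcal D$ and using Lemma 9, the number of antichains close to $M_{n,k}$ is at most
$$|\Psi_k|\prod_{(H,J)\text{ exceptional}}\big(1+2^{-|H|}\big)\le|\Psi_k|\,e^{\lambda+o(1)}.$$

Suppose that both $k$ and $k+1$ are optimal. Each member of $\Psi_k\cap\Psi_{k+1}$ then differs from the indicator of $\{|z|>k\}$ in at most $2N/n^2$ places, so this intersection has size $2^{o(N)}$. In all cases, therefore, $\sum_{k\text{ optimal}}|\Psi_k|\le(1+o(1))|\Psi|$. Summing over the $n$ directions and applying Lemma 8(a) gives
$$\operatorname{ma}(P)\le(1+o(1))\,n|\Psi|e^\lambda .$$

### The lower bound in Theorem 3

We first check that $I(h)$ has direction $n$ for almost every $h\in\Psi$. Suppose that $I=I(h)$ is close to a canonical matching of direction $j\neq n$. All but at most $N/n^{10}$ of its edges $\{x,x+j\}$ contain one element of $I$ and have no neighbours in $I$ outside the edge. Consider such an edge.

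If $n\notin x$ and $x+j\in I$, then $x+j$ is a minimal one, so $h(x)=0$. Then $x$ has a neighbour in $I$ that contains $n$, which is impossible. So $n\notin x$ forces $x\in I$. Dually, $n\in x$ forces $x+j\in I$.

By (6), $I$ therefore differs in $O(N/n^9)$ elements from a set that depends only on the matching. This leaves $2^{o(N)}$ possibilities for $h$.

Let $\Psi'_k$ be the set of $h\in\Psi$ for which $I(h)$ is very close to $M_{n,k}$. Lemma 8(a) now gives
$$\sum_{k\text{ optimal}}|\Psi'_k|\ge(1-o(1))|\Psi|. \tag{10}$$

Fix $h\in\Psi_k'$ and an integer $0\le r\le n^2$. If $x\in L\setminus G(I(h))$, then $h=1$ strictly above $x$ and $h=0$ strictly below $x$. So the values at such points can be changed arbitrarily without losing monotonicity.

Choose $r$ squares whose supports avoid $G(I(h))$ and are at pairwise distance at least $2$. *Insert* each square $(w,y)$ by changing the values of $h$ to
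$$0\ \text{ on }G(y)\setminus G(w),\qquad\tfrac12\ \text{ on }G(y)\cap G(w),\qquad1\ \text{ on }G(w)\setminus G(y).$$
In the resulting function $f$, each $y$ is a minimal one and each $w$ is a maximal zero. So $f$ is admissible.

Any new minimal one or maximal zero outside $L$ has size $k\pm1$ and is comparable with a changed point. Hence $|G(I(f))|\le|G(I(h))|+n^{O(1)}$, and $I(f)$ is close to $M_{n,k}$.

Each point of $L$ lies in $O(n^3)$ supports. When the squares are chosen one at a time, a fraction $O(n^{-9})$ of all squares is therefore forbidden at each step. So there are $(1-o(1))(ND/2)^r/r!$ choices for the set of squares, uniformly in $h$ and $r\le n^2$.

The $2r$ holes of $f$ split uniquely into adjacent pairs, and these pairs determine the squares. Also, $f$ determines $h$ outside the $mr$ points of their supports. Thus each $f$ arises at most $2^{mr}$ times. By (8), we obtain at least
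$$(1-o(1))\,|\Psi_k'|\,\lambda^r/r! \tag{11}$$
distinct antichains close to $M_{n,k}$. Different values of $r$ give different antichains.

Since $\lambda=O(n^{3/2})$, we have $\sum_{r\le n^2}\lambda^r/r!=(1-o(1))e^\lambda$. Now sum (11) over $r$, the optimal levels and the $n$ directions. By Lemma 8(b), the overcount is $2^{o(N)}$. Together with (10), this gives
$$\operatorname{ma}(P)\ge(1-o(1))\,n|\Psi|e^\lambda .$$
This proves Theorem 3, and with it Theorems 1 and 2. $\square$

**Corollary 11.** Under the hypothesis of Theorem 3, let $I$ be a uniformly random maximal antichain of $P$. With probability $1-o(1)$, the following hold.

* $I$ is close to exactly one canonical matching.
* After the direction of this matching is relabelled $n$, the function $f_I$ is obtained from some $h\in\Psi$ by inserting squares as above.

The number of inserted squares is within $o(1)$ of Poisson($\lambda$) in total variation.

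*Proof.* By the upper bound, the antichains just constructed form a $1-o(1)$ fraction of all maximal antichains. Lemma 8(b) gives uniqueness of the matching. By (10), (11) and Lemma 8(b), the probability of exactly $r$ squares is at least $(1-o(1))e^{-\lambda}\lambda^r/r!-2^{-N/2}$, uniformly for $r\le n^2$. These lower bounds sum to $1-o(1)$, which proves the last assertion. $\square$
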